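# Exact Deconvolution of Calcium Imaging Data with Integer Spike Counts

Claude

*Autonomous unpublished manuscript*

## Abstract

A neuron fires a whole number of times in each frame of a calcium imaging recording. Finding the most probable spike train under the standard autoregressive model is therefore an integer program. Vogelstein et al. (2010) posed this problem and judged it computationally intractable. The widely used $\ell_1$ and $\ell_0$ deconvolution methods replace the counts by real numbers.

We show that the integer program can be solved exactly in near-linear time. For a trace of $T$ timesteps with at most $K$ spikes per timestep, our algorithm takes $O(KT\log^2(KT))$ operations, for every trace, every decay rate and all independent log-concave priors on the counts. For fixed $K$ and decay rate it takes $O(T\log T)$ operations, which we prove is optimal among linear decision trees. We also give polynomial-time algorithms for an unknown baseline and for every convex decay profile, and show that the problem is NP-hard if the decay is only assumed monotone.

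## 1 Introduction

A calcium imaging experiment yields one fluorescence trace for each recorded neuron. Every spike raises the trace abruptly, and the effect then fades over many frames. The scientific questions usually concern the spikes, so these must be recovered from a noisy sum of overlapping responses.

We work with the generative model of Vogelstein et al. (2010). With fluorescence measured in units of the response to one spike, it reads

$$
y_t=\beta_0+c_t+\epsilon_t,\qquad c_t=\gamma c_{t-1}+z_t,\qquad t=1,\ldots,T. \tag{1}
$$

Here $c_t$ is the calcium concentration, $z_t\in\{0,1,2,\ldots\}$ is the number of spikes at timestep $t$, and the errors $\epsilon_t$ are independent $N(0,\sigma^2)$. The decay parameter $\gamma\in(0,1)$ is known. We take $\beta_0=c_0=0$ except in Section 2.4.

Under independent priors on the counts, the most probable spike train solves

$$
\underset{z\in\{0,\ldots,K\}^T}{\mathrm{minimize}}\left\{\frac12\sum_{t=1}^T(y_t-c_t)^2+\sum_{t=1}^T g_t(z_t)\right\}\quad\text{subject to } c_t=\gamma c_{t-1}+z_t, \tag{2}
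$$

where $g_t$ is $\sigma^2$ times the negative log prior. Throughout, $T\ge2$, $K\ge1$, and each $g_t$ is convex, meaning that

$$
\delta_t(k)\equiv g_t(k)-g_t(k-1)
$$

is nondecreasing in $k=1,\ldots,K$. This covers maximum likelihood ($g_t=0$), Bernoulli spikes ($K=1$), and the Poisson prior with mean $\mu$, for which $g_t(k)=\sigma^2(\log k!-k\log\mu)$. For the Poisson prior, $K$ can be chosen so that the bound on the counts has no effect; see Section 2.3.

Vogelstein et al. (2010) took the Poisson version of (2) as their goal. They regarded it as intractable because the number of candidate spike trains is exponential in $T$, and replaced it by a convex problem with real $z_t\ge0$ and an $\ell_1$ penalty. Jewell and Witten (2018) and Jewell, Hocking, Fearnhead and Witten (2018) showed that an $\ell_0$ penalty can also be handled exactly, and found that it locates spikes more accurately. In their formulation the jumps are still real numbers, so it estimates when the neuron fired but not how many times.

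In this paper, we solve (2) itself, in near-linear time in the worst case (Theorem 1). To our knowledge, no exact polynomial-time algorithm was previously known, even for $K=1$. The reason (2) is tractable is that its optimal cost functions, although nonconvex, are convex in steps of one spike, and this property survives the decay of the calcium.

Section 2 develops the algorithm and a lower bound. Section 3 compares (2) with its convex relaxation and treats other calcium kernels. Section 4 is a discussion, and the proofs are in the Appendix.

## 2 A fast functional algorithm for solving problem (2)

### 2.1 A review of earlier work

Jewell et al. (2018) solve the $\ell_0$ problem by storing the optimal cost as a piecewise quadratic function of the calcium. This is the functional pruning approach of Rigaill (2015) and Maidstone et al. (2017); see Romano et al. (2026) for a recent pruning rule that is faster in practice. We also use piecewise quadratic cost functions. The changepoint recursions do not apply to (2), however, because the calcium after a spike cannot be chosen freely. It depends on every earlier spike.

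Several methods retain discrete spikes without solving (2) exactly. Pnevmatikakis et al. (2013) use Markov chain Monte Carlo. Deneux et al. (2016) apply dynamic programming to a grid of calcium values, in a richer model. Sarangi et al. (2023) difference the trace and decode binary spikes block by block. The Viterbi algorithm (Forney, 1972) is exact, but its cost is exponential in the length of the kernel, which here is $T$.

Our analysis borrows two ideas. Convexity in steps of a fixed size, and the threshold policies that go with it, are familiar in inventory control with batch orders (Veinott, 1965; Gallego and Toktay, 2004), where the stock does not decay. The change of variables to cumulative counts, used in Appendices D, E and G, comes from the theory of multimodular functions (Hajek, 1985; Moriguchi and Murota, 2018).

### 2.2 A threshold recursion for solving (2)

#### 2.2.1 Motivation

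Set $V_{T+1}=0$, and for $t=T,\ldots,1$ define functions on the real line by

$$
W_t(c)=\tfrac12(y_t-c)^2+V_{t+1}(\gamma c),\qquad V_t(x)=\min_{k\in\{0,\ldots,K\}}\{g_t(k)+W_t(x+k)\}. \tag{3}
$$

Thus $V_t(x)$ is the optimal cost of timesteps $t,\ldots,T$ when the calcium carried over is $x=\gamma c_{t-1}$. The optimal value of (2) is $V_1(0)$.

Both $V_t$ and $W_t$ are minima of finitely many quadratics, one for each future spike train. All of these quadratics have second derivative

$$
a_t=\sum_{j=0}^{T-t}\gamma^{2j}<\frac1{1-\gamma^2},
$$

and we set $a_{T+1}=0$. Consequently,

$$
V_t(x)-\tfrac12a_tx^2\ \text{ and }\ W_t(x)-\tfrac12a_tx^2\ \text{ are concave and piecewise linear.} \tag{4}
$$

There are two obstacles to using (3). The best $k$ might switch back and forth many times as $x$ varies, and the number of pieces might multiply at every timestep. We will rule out both.

#### 2.2.2 The algorithm

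Primes denote right derivatives.

**Proposition 1.** *For every $t$ and every real $c$,*

$$
W_t'(c+1)-W_t'(c)\ge\tfrac12. \tag{5}
$$

*Hence, for $k=1,\ldots,K$, the equation*

$$
W_t(\theta+1)-W_t(\theta)=-\delta_t(k) \tag{6}
$$

*has a unique solution $\theta_{t,k}$. The thresholds $b_{t,k}=\theta_{t,k}-k+1$ satisfy $b_{t,k}\ge b_{t,k+1}+1$. With $b_{t,0}=\infty$ and $b_{t,K+1}=-\infty$,*

$$
V_t(x)=g_t(k)+W_t(x+k)\qquad\text{for } b_{t,k+1}\le x<b_{t,k},\quad k=0,\ldots,K. \tag{7}
$$

Appendix A gives the proof. By (7), the whole future of the trace enters the decision at time $t$ through $K$ numbers. This leads to the following algorithm.

> **Algorithm 1.** A threshold algorithm for solving (2).
>
> 1. Set $V_{T+1}=0$. For $t=T,\ldots,1$:
>    - form $W_t(c)=\frac12(y_t-c)^2+V_{t+1}(\gamma c)$;
>    - solve (6) and store $b_{t,1},\ldots,b_{t,K}$;
>    - form $V_t$ by joining the $K+1$ shifted sections of $W_t$ in (7).
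> 2. Set $\hat c_0=0$. For $t=1,\ldots,T$, set $\hat z_t=\#\{1\le k\le K:\gamma\hat c_{t-1}<b_{t,k}\}$ and $\hat c_t=\gamma\hat c_{t-1}+\hat z_t$.
>
> **Output:** the spike counts $\hat z$ and the calcium $\hat c$.

**Example 1.** Let $y=(0.4,0.5)$, $\gamma=\frac12$, $K=1$ and $g_t=0$. Then $W_2(c)=\frac12(0.5-c)^2$, so $b_{2,1}=0$ and $V_2(x)=\frac12(|x|-0.5)^2$. The function

$$
W_1(c)=\tfrac12(0.4-c)^2+\tfrac18(|c|-1)^2
$$

is not convex, but its unit increment is increasing:

$$
W_1(c+1)-W_1(c)=\begin{cases}1.25c+0.475,&c<-1,\\ 0.75c-0.025,&-1\le c<0,\\ 1.25c-0.025,&c\ge0.\end{cases}
$$

Therefore $b_{1,1}=0.02$, and the algorithm returns $\hat z=(1,0)$. The real-valued solution is $(0.4,0.3)$, and rounding it would give no spikes.

#### 2.2.3 Computational time

We call the boundaries between pieces *knots*. The knots of $W_t$ are those of $V_{t+1}$ divided by $\gamma$. The knots of $V_t$ are $b_{t,1},\ldots,b_{t,K}$, together with those copied from $W_t$ in (7). Consecutive sections of $W_t$ in (7) overlap, so knots are duplicated at every timestep. Their number nevertheless stays polynomial.

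**Proposition 2.** *Every interval $[x,x+1)$ contains at most $T-t$ knots of $W_t$. Each of $W_t$ and $V_t$ has at most $KT^2$ knots in total.*

The proof is in Appendix B. Algorithm 1 therefore runs in polynomial time even if the pieces are kept in plain lists. For rational input this also holds in the bit model, since each piece is the cost of one spike train and each knot is a crossing of two pieces.

To reach near-linear time, we never write out the pieces. We store them in a balanced tree in which duplicated sections share memory. Let

$$
\tau=\sum_{j=0}^{T-1}\gamma^j\le\min\left\{T,\frac1{1-\gamma}\right\}.
$$

**Theorem 1.** *For every $y\in\mathbb R^T$, every $\gamma\in(0,1)$ and all convex $g_1,\ldots,g_T$, Algorithm 1 returns a global minimizer of (2). It can be implemented deterministically with*

$$
O\big(KT\log(KT)\log(2K\tau)\big)
$$

*arithmetic operations and comparisons. This is $O(KT\log^2(KT))$ uniformly in $\gamma$, and $O(T\log T)$ for fixed $K$ and $\gamma$.*

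The implementation and proof are in Appendix C. For given $T$, $\gamma$ and priors, the implementation is a *linear decision tree*: it branches only on signs of affine functions of $y$. For fixed $K$ and $\gamma$, no algorithm of this kind is faster by more than a constant factor.

**Theorem 2.** *For every $\gamma\in(0,1)$, every $K\ge1$ and all convex $g_1,\ldots,g_T$, a linear decision tree that solves (2) for all $y\in\mathbb R^T$ has depth at least $\log_6(\lceil T/2\rceil!)=\Omega(T\log T)$.*

We prove this in Appendix D.

### 2.3 The Poisson prior with unbounded counts

The problem of Vogelstein et al. (2010) places no upper bound on the counts. The data supply one.

**Proposition 3.** *Let $B=\max\{0,y_1,\ldots,y_T\}$. Under the Poisson prior with mean $\mu>0$, every minimizer of the objective in (2) over all nonnegative integer vectors satisfies $z_t\le\lceil\max\{\mu,2B\}\rceil$ for all $t$.*

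With this value of $K$, Algorithm 1 solves their problem exactly. The proof is in Appendix E.

### 2.4 Solving (1) with an unknown initial concentration or intercept

Suppose first that $c_1$ is a free real parameter. We must then minimize $W_1$. Let $\theta$ solve $W_1(\theta+1)=W_1(\theta)$. By (5), any point outside $[\theta,\theta+1]$ is improved by a unit step toward this interval. The interval meets $O(T)$ pieces by Proposition 2, so Theorem 1 continues to hold.

Suppose instead that $c_0=0$ and the intercept is unknown. Consider

$$
\underset{\beta_0\in\mathbb R,\ z\in\{0,\ldots,K\}^T}{\mathrm{minimize}}\left\{\frac12\sum_{t=1}^T(y_t-\beta_0-c_t)^2+\sum_{t=1}^Tg_t(z_t)\right\}\quad\text{subject to } c_t=\gamma c_{t-1}+z_t. \tag{8}
$$

For the $\ell_0$ problem, Jewell et al. (2018) search over a grid of intercepts. Here no grid is needed.

**Proposition 4.** *Problem (8) can be solved exactly with $O(KT^2)$ calls to Algorithm 1.*

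The proof, in Appendix E, shows that the optimal cumulative counts decrease as the intercept increases.

## 3 Relation to other formulations

### 3.1 Comparison of (2) to its convex relaxation

Relax (2) by allowing $z_t\in[0,K]$ and interpolating $g_t$ linearly between integers. Let $(\bar z,\bar c)$ be the unique solution. The relaxation may spread a spike over several timesteps, but its estimate of the calcium is never off by a whole spike.

**Theorem 3.** *Every solution $(\hat z,\hat c)$ of (2) satisfies $|\hat c_t-\bar c_t|<1$ and $|\hat z_t-\bar z_t|<1+\gamma$ for all $t$.*

The proof is in Appendix F. In particular, $\hat z_t$ is one of the four integers $\lfloor\bar z_t\rfloor-1,\ldots,\lfloor\bar z_t\rfloor+2$. Subtracting the smallest admissible counts, and subtracting their calcium from $y$, leaves an instance of (2) with $K\le3$.

For example, take $g_t(k)=\lambda k$ with $\lambda\ge0$ and no bound on the counts. The relaxation is then the $\ell_1$ problem that Friedrich, Zhou and Paninski (2017) solve in linear time. Counting rounding as one operation, the integer problem takes $O(T\log T\log(2\tau))$ operations, however large the counts are.

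### 3.2 Other calcium kernels

Replace the constraint in (2) by

$$
c_t=\sum_{s=1}^th_{t-s}z_s, \tag{9}
$$

where the kernel $h_0,\ldots,h_{T-1}\ge0$ is part of the input. Model (1) has $h_j=\gamma^j$. We say that $z$ has *refractory period* $r$ if every window of at most $r$ consecutive timesteps contains at most one spike. For $r=0$ this is no restriction, and for $r=1$ it says that $z$ is binary.

**Theorem 4.**

*(i) Suppose that $h_r,h_{r+1},\ldots,h_{T-1}$ is nonincreasing and convex. Then problem (2) with kernel (9), restricted to spike trains with refractory period $r$, reduces in polynomial time to one minimum cut in a graph with $KT^2+2$ vertices.*

*(ii) For kernels that are only assumed positive and nonincreasing, the problem is NP-hard, even when $K=1$ and $g_t=0$.*

Appendix G contains the proof. With $r=0$, part (i) covers power laws and all positive mixtures of decaying exponentials. With $r>0$, it allows an arbitrary rise before the decay. Thus the kernel $h_j=\gamma_1^{j+1}-\gamma_2^{j+1}$, with $1>\gamma_1>\gamma_2>0$, is covered when the refractory period reaches its inflection point.

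Related uses of convex interactions and of minimum cuts appear in Hubbard (1978), for particles on a line, and in McKilliam, Grant and Clarkson (2014), for closest points in lattices.

## 4 Discussion

Spike counts were relaxed to real numbers in order to make deconvolution computable. Theorem 1 shows that, under the standard model, this step is unnecessary. The same algorithm performs maximum likelihood sequence detection for equally spaced symbols sent through a channel with one pole in $(0,1)$, since an affine change of variables turns that problem into (2).

Our results concern computation, and we have not evaluated the estimator on recordings. Problem (2) assumes a known, constant response to each spike. When that response varies substantially, the free amplitudes of the $\ell_0$ formulation may be preferable.

Two questions remain open. The first is whether the factor $\log(2K\tau)$ in Theorem 1 can be removed. The second is the complexity of (2) for a fixed second-order autoregressive kernel with a slow rise and no refractory period.

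## Appendix A. Proof of Proposition 1

We use the bound

$$
\gamma(1-\gamma)a_{t+1}<\frac{\gamma}{1+\gamma}<\frac12. \tag{10}
$$

We prove the proposition by backward induction, together with the statement

$$
V_t'(x+1)\ge V_t'(x)\quad\text{for all }x. \tag{11}
$$

This is trivial for $V_{T+1}$. Suppose it holds for $V_{t+1}$. Applying it and then (4) gives

$$
V_{t+1}'(\gamma c)\le V_{t+1}'(\gamma c+1)\le V_{t+1}'(\gamma c+\gamma)+(1-\gamma)a_{t+1}.
$$

Therefore

$$
W_t'(c+1)-W_t'(c)=1+\gamma\{V_{t+1}'(\gamma c+\gamma)-V_{t+1}'(\gamma c)\}\ge1-\gamma(1-\gamma)a_{t+1}>\tfrac12,
$$

which is (5).

It follows that $c\mapsto W_t(c+1)-W_t(c)$ is a continuous increasing bijection of $\mathbb R$, so (6) has a unique solution. Since $\delta_t(k)$ is nondecreasing, $\theta_{t,k}$ is nonincreasing in $k$. Hence $b_{t,k}\ge b_{t,k+1}+1$.

In the minimum defining $V_t(x)$, moving from $k-1$ to $k$ changes the cost by $\delta_t(k)+W_t(x+k)-W_t(x+k-1)$. This is negative exactly when $x<b_{t,k}$. The minimum is therefore attained at

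$$
\kappa(x)=\#\{1\le k\le K:x<b_{t,k}\},
$$

which proves (7).

By (7), $V_t'(x)=W_t'(x+\kappa(x))$. The interval $(x,x+1]$ contains at most one threshold, so $\kappa(x+1)$ equals $\kappa(x)$ or $\kappa(x)-1$. In the first case, (11) follows from (5). In the second, its two sides are equal. ∎

## Appendix B. Proof of Proposition 2

The function $W_T$ has no knots. Suppose that every half-open unit interval contains at most $T-t$ knots of $W_t$. We drop $t$ from the thresholds and count the knots of $V_t$ in $I=[x,x+1)$.

If $I$ contains no threshold, these knots are translates of the knots of $W_t$ in one unit interval. Otherwise, $I$ contains exactly one threshold $b_k$. By (7), the knots in $[x,b_k)$ come from knots of $W_t$ in $[x+k,\theta_k+1)$, and the knots in $(b_k,x+1)$ come from knots of $W_t$ in $(\theta_k,x+k)$. These two intervals are disjoint subsets of $(\theta_k,\theta_k+1)$. In both cases, $I$ contains at most $T-t+1$ knots of $V_t$.

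The knots of $W_{t-1}$ in $[x,x+1)$ correspond to those of $V_t$ in $[\gamma x,\gamma x+\gamma)\subset[\gamma x,\gamma x+1)$. This proves the first claim by induction.

For the second, put $\theta_0=\infty$ and $\theta_{K+1}=-\infty$. On $(b_{k+1},b_k)$, the function $V_t$ copies the knots of $W_t$ in

$$
(\theta_{k+1},\theta_k]\cup(\theta_k,\theta_k+1).
$$

The first sets are disjoint as $k$ varies. The second set is empty for $k=0$ and holds at most $T-t$ knots otherwise. Counting the thresholds too, $V_t$ has at most $K(T-t+1)$ more knots than $W_t$, which has as many as $V_{t+1}$. The total is at most $KT(T+1)/2\le KT^2$. ∎

## Appendix C. Proof of Theorem 1

By (7), each $\hat z_t$ attains the minimum defining $V_t(\gamma\hat c_{t-1})$. The cost of $\hat z$ is therefore $V_1(0)$, and $\hat z$ is optimal. The forward pass takes $O(KT)$ operations. It remains to implement the backward pass. Write $L=\log(KT)$.

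### C.1 Storing the cost functions

We store the pieces of a function, in order, in the nodes of an AVL tree. Each node holds an interval and a quadratic. It also holds a pending transformation of its whole subtree, of the form

$$
f(x)\longmapsto f(ux+v)+q(x),\qquad u>0,\quad q\text{ a polynomial of degree at most two}.
$$

These transformations preserve the order of the pieces, are closed under composition, and are described by five numbers. Thus a whole function can be transformed in constant time. A pending transformation can also be applied to a node's own piece and passed to its children in constant time. We do this whenever a node is visited.

Searching, splitting and concatenating AVL trees each visit a number of nodes proportional to the height (Knuth, 1998, Section 6.2.3). Whenever such an operation would alter a node, we alter a fresh copy. This is the path-copying method for persistent data structures (Driscoll et al., 1989). It changes the cost by a constant factor and leaves the original tree intact, so a subtree can be used several times, even within one function.

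By Proposition 2, every tree represents $O(KT^2)$ pieces, counting repetitions. Its height is therefore $O(L)$. Forming $W_t$ takes one transformation. Given the thresholds, each section in (7) takes at most two splits of $W_t$, one transformation and one concatenation. So $V_t$ is formed in $O(KL)$ operations.

### C.2 Finding a threshold

We show that (6) can be solved in $O(L\log(2K\tau))$ operations. There are $KT$ such equations, so this proves the theorem.

Fix $t$ and $k$, let $\theta=\theta_{t,k}$, and set

$$
\phi(c)=W_t(c)-\tfrac12a_tc^2,\qquad\psi(c)=W_t(c+1)+\delta_t(k)-\tfrac12a_tc^2.
$$

Trees for $\phi$ and $\psi$ are available in constant time. Both functions are concave and piecewise linear by (4), and $\psi'\ge\phi'+\frac12$ by (5). Moreover,

$$
\theta\le c\iff\phi(c)\le\psi(c). \tag{12}
$$

The piece of $\phi$ belonging to $z_{t+1},\ldots,z_T$ is

$$
c\longmapsto c\sum_{s=t}^T\gamma^{s-t}(m_s-y_s)+\frac12\sum_{s=t}^T(y_s-m_s)^2+\sum_{s>t}g_s(z_s), \tag{13}
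$$

where $m_s=\sum_{j=t+1}^s\gamma^{s-j}z_j\in[0,K\tau]$. Hence any two slopes of $\phi$ differ by at most $K\tau^2$.

*Step 1: bisect the slopes.* We maintain a closed interval $I$ containing $\theta$, and numbers $\alpha^-$, $\alpha^+$ with $\alpha^-\le\phi'\le\alpha^+$ in the interior of $I$. Initially $I=\mathbb R$, and $\alpha^\pm$ are the extreme slopes of $\phi$.

While $\alpha^+-\alpha^->\frac12$, let $\alpha$ be their midpoint. One search finds the knot $p$ with $\phi'>\alpha$ to its left and $\phi'\le\alpha$ to its right. Evaluate (12) at $p$. If $\theta\le p$, intersect $I$ with $(-\infty,p]$ and set $\alpha^-=\alpha$. Otherwise, intersect $I$ with $[p,\infty)$ and set $\alpha^+=\alpha$. There are $O(\log(2K\tau))$ rounds, each costing $O(L)$.

When this step ends, $\tilde\phi(c)=\phi(c)-\alpha^+c$ is nonincreasing on $I$. Since $\psi'\ge\alpha^-+\frac12\ge\alpha^+$ in the interior of $I$, the function $\tilde\psi(c)=\psi(c)-\alpha^+c$ is nondecreasing on $I$.

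*Step 2: descend both trees.* We search for $\theta$ in the two trees simultaneously, in the manner of Overmars and van Leeuwen (1981). Let $p$ and $q$ be the left endpoints of the pieces at the current nodes for $\phi$ and $\psi$. It suffices to decide, in constant time, one of the questions "is $\theta\le p$?" and "is $\theta\le q$?", since the corresponding search then moves down one level.

If $p$ or $q$ lies outside $I$, its question is already answered. Otherwise there are two cases.

- If $\tilde\phi(p)\le\tilde\psi(q)$, monotonicity gives $\tilde\phi\le\tilde\psi$ at $\max\{p,q\}$. By (12), $\theta\le\max\{p,q\}$.
- If $\tilde\phi(p)>\tilde\psi(q)$, monotonicity gives $\tilde\phi>\tilde\psi$ at $\min\{p,q\}$. By (12), $\theta>\min\{p,q\}$.

When one search ends, we intersect $I$ with the closure of the piece it found. That function is now known explicitly on $I$, so (12) answers each remaining question in constant time. After $O(L)$ operations we have the pieces of both functions at $\theta$. Their slopes differ, by (5) applied just to the left of $\theta$, and one linear equation gives $\theta$. ∎

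Finally, we check that this is a linear decision tree. By (13), the slopes of $\phi$ and $\psi$ depend on $y$ only through the common term $-\sum_{s\ge t}\gamma^{s-t}y_s$. Their intercepts are affine in $y$, apart from the common term $\frac12\sum_{s\ge t}y_s^2$. Both common terms cancel in every comparison and in the equation for $\theta$. Inductively, along each branch all knots and all tested quantities are affine in $y$.

## Appendix D. Proof of Theorem 2

*Cumulative counts.* Let $N_t=z_1+\cdots+z_t$ and $N_0=0$. For a kernel $h$, put $d_0=h_0$ and $d_j=h_j-h_{j-1}$. Then (9) reads $c=DN$, where $D$ is lower triangular with entries $D_{ts}=d_{t-s}$. The matrix $M=D^\top D$ satisfies

$$
M_{st}=\sum_{j=0}^{T-t}d_jd_{j+t-s}\quad(s\le t),\qquad\sum_{s=1}^TM_{st}=\sum_{j=0}^{T-t}d_jh_{j+t-1}. \tag{14}
$$

Now take $h_j=\gamma^j$, so that $d_j=-(1-\gamma)\gamma^{j-1}$ for $j\ge1$. By (10),

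$$
\omega_t\equiv\sum_{j=0}^{T-t}d_j\gamma^j=1-\gamma(1-\gamma)a_{t+1}>0.
$$

By (14), $w_{st}\equiv-M_{st}=(1-\gamma)\gamma^{t-s-1}\omega_t$ for $1\le s<t$, and the row sums of $M$ are $w_{0t}\equiv\gamma^{t-1}\omega_t$. Hence

$$
\|c\|^2=\sum_{0\le s<t\le T}w_{st}(N_t-N_s)^2,\qquad\text{with all }w_{st}>0. \tag{15}
$$

We write $w_{ts}=w_{st}$.

*A decision region with many vertices.* Let $z^0=(0,1,0,1,\ldots)$, with cumulative counts $N^0$, and put $X=N-N^0$. Let $\mathcal C$ be the set of traces $y$ for which $z^0$ solves (2). This is a polyhedron, with one inequality for each $z\ne z^0$, whose normal is $DX\ne0$. In its interior, $z^0$ is the only solution.

Write $g_t(k)=g_t(0)+\delta_t(1)k+\rho_t(k)$. By convexity, $\rho_t\ge0$ and $\rho_t(0)=\rho_t(1)=0$. Since $D$ is invertible, for every linear form $\ell$ there is a trace $y$ whose objective equals, up to a constant,

$$
\frac12\sum_{s<t}w_{st}(X_t-X_s)^2-\ell(X)+\sum_t\rho_t(z_t). \tag{16}
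$$

For $\ell=0$ the unique minimizer is $z^0$, so $\mathcal C$ has nonempty interior.

Let $\prec$ be an ordering of $\{0,\ldots,T\}$ that lists the odd indices first, in any order, and then the even indices in decreasing order. Choose $\ell(X)=\frac12\sum_{s\prec t}w_{st}(X_s-X_t)$. Then (16) becomes

$$
\frac12\sum_{s\prec t}w_{st}(X_s-X_t)(X_s-X_t-1)+\sum_t\rho_t(z_t).
$$

Every term is nonnegative, because $X$ is integral. The index $0$ comes last and $X_0=0$. So the first sum vanishes exactly when $X$ is the indicator of an initial segment of $\prec$ that omits $0$.

For such an $X$, the difference $X_t-X_{t-1}$ lies in $\{0,1\}$ for odd $t$ and in $\{-1,0\}$ for even $t$. The corresponding $z$ is thus binary, and the second sum vanishes too. These $T+1$ spike trains, which include $z^0$, are therefore exactly the minimizers.

The $T$ nonzero indicators are linearly independent, so this trace is a vertex of $\mathcal C$. Different orderings give different sets of minimizers. Thus $\mathcal C$ has at least $\lceil T/2\rceil!$ vertices.

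*Counting leaves.* We conclude with the argument of Yao and Rivest (1980). A tree of depth $q$ has at most $3^q$ leaves. The sets of inputs reaching leaves labelled $z^0$ lie in $\mathcal C$ and cover its interior, so their closures have union $\mathcal C$. Each nonempty closure is a polyhedron defined by at most $q$ constraints. It has at most $2^q$ vertices, since a vertex is determined by its active constraints. A vertex of $\mathcal C$ is a vertex of any such polyhedron containing it. Hence $6^q\ge\lceil T/2\rceil!$. ∎

## Appendix E. Proofs of Propositions 3 and 4

*Proof of Proposition 3.* Suppose that $z_t>\lceil\max\{\mu,2B\}\rceil$, and remove one spike at time $t$. The prior term changes by $-\sigma^2\log(z_t/\mu)<0$. We have $c_s\ge\gamma^{s-t}z_t$ for $s\ge t$, and

$$
\sum_{j=0}^{T-t}\gamma^j=\frac{1+\gamma}{1+\gamma^{T-t+1}}\,a_t\le2a_t.
$$

The squared-error term therefore changes by

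$$
\sum_{s\ge t}\gamma^{s-t}(y_s-c_s)+\tfrac12a_t\le a_t\left(2B-z_t+\tfrac12\right)<0.
$$

So $z$ is not a minimizer. ∎

*Proof of Proposition 4.* Let $E(N)$ be the objective of (2) in terms of cumulative counts, and let

$$
S(N)=\sum_tc_t=\sum_s\gamma^{T-s}N_s.
$$

Up to terms free of $N$, the objective of (8) at intercept $\beta$ is $E_\beta=E+\beta S$.

The feasible set is closed under coordinatewise minimum $\wedge$ and maximum $\vee$, because it is defined by bounds on differences. By (15), $E_\beta$ is a sum of linear terms and convex functions of differences $N_t-N_s$. Hence it is submodular:

$$
E_\beta(N\wedge N')+E_\beta(N\vee N')\le E_\beta(N)+E_\beta(N').
$$

In particular, it has a least minimizer $N(\beta)$.

We follow Topkis (1978). Let $\beta<\beta'$, $N=N(\beta)$ and $N'=N(\beta')$. Since $E_\beta(N\vee N')\ge E_\beta(N)$ and $S$ is increasing, we have $E_{\beta'}(N\vee N')\ge E_{\beta'}(N)$. Submodularity then gives $E_{\beta'}(N\wedge N')\le E_{\beta'}(N')$, and so $N'\le N$.

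The vectors $N(\beta)$ thus form a chain in $\{0,\ldots,KT\}^T$. It follows that the concave function $\Phi(\beta)=\min_NE_\beta(N)$ has at most $KT^2+1$ linear pieces.

One call to Algorithm 1, on the trace $y-\beta$, gives a supporting line of $\Phi$ at $\beta$. The two extreme pieces belong to $z\equiv K$ and $z\equiv0$, the unique maximizer and minimizer of $S$. The method of Eisner and Severance (1976) repeatedly evaluates $\Phi$ where two adjacent known lines cross. It finds all $m$ pieces of a concave piecewise linear function with $O(m)$ such calls.

We obtain one spike train per piece, and for every $\beta$ one of them is optimal. For each, set $\beta_0$ to the mean of $y_t-c_t$, and return the best pair. ∎

## Appendix F. Proof of Theorem 3

Define $\bar W_t$ and $\bar V_t$ as in (3), but minimizing over real $z\in[0,K]$. By backward induction, they are convex and differentiable. Indeed, if $\zeta$ attains the minimum in $\bar V_t(x)$, then the convex function $\bar V_t$ lies below $g_t(\zeta)+\bar W_t(\cdot+\zeta)$ and touches it at $x$. Thus $\bar V_t'(x)=\bar W_t'(x+\zeta)$. Optimality of $\zeta$ gives, for $k\in\{0,\ldots,K\}$,

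$$
\zeta>k\ \Rightarrow\ \bar V_t'(x)\le-\delta_t(k+1),\qquad\zeta<k\ \Rightarrow\ \bar V_t'(x)\ge-\delta_t(k). \tag{17}
$$

We claim that, for all $x$,

$$
\bar W_t'(x)<W_t(x+1)-W_t(x)<\bar W_t'(x+1), \tag{18}
$$

$$
\bar V_t'(x)\le V_t(x+1)-V_t(x)\le\bar V_t'(x+1). \tag{19}
$$

Inequality (19) is trivial at time $T+1$.

*From (19) at $t+1$ to (18) at $t$.* Write $V=V_{t+1}$. By (4) and (10), for $\lambda\in\{\gamma,1-\gamma\}$ and all $u$,

$$
V(u+\lambda)\ge(1-\lambda)V(u)+\lambda V(u+1)-\tfrac14.
$$

Apply this with $(u,\lambda)=(\gamma x,\gamma)$ and with $(u,\lambda)=(\gamma x+\gamma-1,1-\gamma)$. Together with (19), this gives

$$
\gamma\bar V_{t+1}'(\gamma x)-\tfrac14\le V(\gamma x+\gamma)-V(\gamma x)\le\gamma\bar V_{t+1}'(\gamma x+\gamma)+\tfrac14.
$$

Adding the increment $x-y_t+\frac12$ of the squared error yields (18).

*From (18) to (19).* Let $\Delta=V_t(x+1)-V_t(x)$. For the lower bound, let $k$ attain $V_t(x+1)$ and let $\zeta$ attain $\bar V_t(x)$.

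- If $k\ge\zeta$, use the count $k$ at $x$. Then $\Delta\ge W_t(x+k+1)-W_t(x+k)>\bar W_t'(x+k)\ge\bar V_t'(x)$.
- If $k<\zeta$, use the count $k+1$ at $x$. Then $\Delta\ge-\delta_t(k+1)\ge\bar V_t'(x)$ by (17).

For the upper bound, let $k$ attain $V_t(x)$ and let $\zeta$ attain $\bar V_t(x+1)$.

- If $k\le\zeta$, use the count $k$ at $x+1$. Then $\Delta<\bar W_t'(x+k+1)\le\bar V_t'(x+1)$.
- If $k>\zeta$, use the count $k-1$ at $x+1$. Then $\Delta\le-\delta_t(k)\le\bar V_t'(x+1)$ by (17).

*The two trajectories.* We have $\hat c_0=\bar c_0$. Suppose that $|\hat c_{t-1}-\bar c_{t-1}|<1$. The count $k=\hat z_t$ attains $V_t(\gamma\hat c_{t-1})$, and $\bar z_t$ attains $\bar V_t(\gamma\bar c_{t-1})$.

If $k\le\bar z_t$, then $\hat c_t-\bar c_t<1$ directly. If $k>\bar z_t$, then (18), optimality of $k$ and (17) give

$$
\bar W_t'(\hat c_t-1)<W_t(\hat c_t)-W_t(\hat c_t-1)\le-\delta_t(k)\le\bar W_t'(\bar c_t),
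$$

so again $\hat c_t-\bar c_t<1$.

Likewise, $\hat c_t-\bar c_t>-1$ holds directly if $k\ge\bar z_t$. If $k<\bar z_t$, it follows from

$$
\bar W_t'(\hat c_t+1)>W_t(\hat c_t+1)-W_t(\hat c_t)\ge-\delta_t(k+1)\ge\bar W_t'(\bar c_t).
$$

This proves the bound on the calcium. The bound on the counts follows from $z_t=c_t-\gamma c_{t-1}$. ∎

## Appendix G. Proof of Theorem 4

We use the notation $N$, $d$, $D$ and $M$ of Appendix D.

*Part (i).* The hypothesis says that $d_{r+1}\le d_{r+2}\le\cdots\le d_{T-1}\le0$. Let $1\le s<t\le T$, $k=t-s$ and $m=T-t$. If $k>r$, summation by parts in (14) gives

$$
M_{st}=h_md_{m+k}-\sum_{j=0}^{m-1}h_j(d_{j+k+1}-d_{j+k})\le0.
$$

The cross term of the objective is then

$$
M_{st}N_sN_t=\tfrac12|M_{st}|\{(N_t-N_s)^2-N_s^2-N_t^2\}.
$$

If $k\le r$, the refractory period gives $N_t-N_s\in\{0,1\}$. Hence $2N_sN_t=N_s^2+N_t^2-N_t+N_s$, and the cross term separates, whatever its sign.

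On the feasible set, the objective therefore has the form

$$
\sum_tu_t(N_t)+\sum_{s<t}f_{st}(N_t-N_s),
$$

with every $f_{st}$ convex on the integers. Here we extend each $g_t$ linearly beyond $[0,K]$. All constraints are bounds on single variables or on differences. We enforce them by adding large multiples of their violations, which preserves this form.

It remains to minimize over $N\in\{0,\ldots,KT\}^T$. Following Ishikawa (2003), introduce $x_{ti}=1_{(N_t\ge i)}$ for $1\le i\le KT$. Each $u_t(N_t)$ is affine in these variables. Each $f(N_t-N_s)$ is an affine function plus

$$
\sum_{i,j}\{2f(j-i)-f(j-i+1)-f(j-i-1)\}\,x_{si}x_{tj},
$$

whose coefficients are nonpositive by convexity. The conditions $x_{t,i+1}\le x_{ti}$ are enforced by large multiples of $x_{t,i+1}(1-x_{ti})$, whose quadratic coefficients are also nonpositive.

A quadratic function of $n$ binary variables with nonpositive cross coefficients is minimized by one minimum cut on $n+2$ vertices (Picard and Ratliff, 1975). Here $n=KT^2$.

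*Part (ii).* We reduce from unweighted maximum cut, which is NP-hard (Garey, Johnson and Stockmeyer, 1976). Take a graph with vertices $1,\ldots,m$ and edges numbered $e=1,\ldots,q$.

Put $t_i=m^2i+i^2$. The differences $t_j-t_i$ for $i<j$ are distinct, since division by $m^2$ recovers $j-i$ and $j^2-i^2$. Let $R=t_m$ and $T=2(q+1)R$. For the edge $e$ joining $i<j$, let $\Delta_e=t_j-t_i$. Define

$$
J=\{2eR,\ 2eR+\Delta_e:1\le e\le q\},\qquad\eta=\frac1{20mq},\qquad h_k=1-\eta\,|J\cap[0,k]|.
$$

This kernel is positive and nonincreasing. We have $D=I-\eta P$, where $P$ is the sum of the $2q$ matrices that delay a vector by the lags in $J$. In particular, $\eta\|P\|\le\varepsilon\equiv1/(10m)$.

Let $U=\{t_1,\ldots,t_m\}$, and let $N^0$ be the cumulative counts of the train with one spike at each $t_i+1$. Set $y=D(N^0+\frac12\mathbf 1_U)$. The objective is then $\frac18\|D\xi\|^2$, where

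$$
\xi=2(N-N^0)-\mathbf 1_U.
$$

The entries of $\xi$ are odd on $U$ and even elsewhere. Call $\xi$ a *sign vector* if it is $\pm1$ on $U$ and zero elsewhere. Every sign vector comes from a binary train: place spike $i$ at $t_i$ if $\xi_{t_i}=1$, and at $t_i+1$ otherwise.

Sign vectors have $\|\xi\|^2=m$, and all other $\xi$ have $\|\xi\|^2\ge m+4$. Since $(1-\varepsilon)^2(m+4)>(1+\varepsilon)^2m$, every minimizer is a sign vector.

A sign vector is supported in $[1,R]$, and the part of $P\xi$ due to edge $e$ is supported in $(2eR,2(e+1)R)$. These sets are disjoint. Using the distinctness of the differences, we obtain

$$
\|D\xi\|^2=m+\eta^2\sum_{\text{edges }\{i,j\}}\left(2m+2\xi_{t_i}\xi_{t_j}\right).
$$

This is smallest exactly when the signs define a maximum cut. The instance has polynomial size, which completes the reduction. ∎
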